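# An O(log r)-approximation for graph partitioning with r moves

Claude

*Autonomous unpublished manuscript*

**Abstract.** In r-move k-partitioning we are given a partition of a weighted graph into k parts, each containing one terminal. We may move at most r non-terminal vertices, and we want to minimize the weight of the cut. Behbahani, Dalirrooyfard, Fata and Nevmyvaka gave a 3(r+1)-approximation. We give a polynomial-time O(log r)-approximation that never exceeds the move budget. Its ratio is independent of k and of the size of the graph. The same ratio holds when exactly r vertices must move, a problem that contains Minimum Bisection. We also give conditional hardness for every constant factor, already for k = 2.

## 1. Introduction

Let G = (V,E,c) be an undirected graph on n vertices with nonnegative rational edge weights. We may assume that G is simple and that its weights are positive integers, written in binary. Let t₁,…,t_k be terminals.

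A *labeling* is a map f : V → [k] with f(tᵢ) = i for all i. Write cut_G(f) for the total weight of edges whose ends have different labels, and put

$$D(f,g)=\{v\in V: f(v)\ne g(v)\}.$$

Given an initial labeling ℓ and an integer 1 ≤ r ≤ n, **r-move k-partitioning** asks for a labeling f that minimizes cut_G(f) subject to |D(f,ℓ)| ≤ r.

For S ⊆ V, let δ_G(S) be the weight of the edges leaving S. For F ⊆ E, let deg_F(v) be the weight of the F-edges at v. Functions on vertices or edges are extended to sets by summation.

### Previous results

Behbahani et al. [1] introduced the problem. Their main theorem is a 3(r+1)-approximation, with ratio r+1 for k = 2. Their linear program has integrality gap at least r+1. They also give a (1+ε)-approximation in time (2(k−1)(1+ε)/ε)^r · r! · O(n²). They ask whether an O(log n)-approximation exists, and whether approximation lower bounds can be proved.

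The other relevant benchmark comes from Räcke's tree decompositions [2]. They give ratio O(log n) for Minimum Bisection and for other cut problems with strict size constraints [3,6]. A routine dynamic program on these trees also gives O(log n) for r-move k-partitioning. We therefore regard

$$O(\min\{r,\log n\})$$

as the bound to beat.

To our knowledge, this was also the best polynomial-time bound for the special case *Min r-size s–t cut* [3,4], apart from algorithms for very small r. For cutting off exactly r vertices, the known ratios are O(log n) [2] and O(1 + r/log n) [5].

Ratios logarithmic in the size of the solution are known for Small Set Expansion [8,9]. Those algorithms optimize a quotient and may violate the size bound by a constant factor.

### New results

**Theorem 1.** There is a deterministic polynomial-time O(log(r+1))-approximation algorithm for each of the following problems, on feasible instances. The constant in the ratio is absolute.

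- **(a)** r-move k-partitioning, where r and k are part of the input.
- **(b)** The same problem with exactly r moves required.
- **(c)** For fixed k, either problem with additional lower and upper bounds on the size of each part.

The ratio in (a) improves exponentially on 3(r+1). It is o(log n) whenever r = n^{o(1)}, and it is O(log log n) when r is polylogarithmic.

Take k = 2 and start all non-terminals in the same part, adding isolated terminals if the problem has none. Theorem 1 then gives ratio O(log(r+1)) for Min r-size s–t cut and for cutting off exactly r vertices. The last problem with r = n/2 is Minimum Bisection. So a ratio o(log r) in (b) would improve Räcke's O(log n) bound for that problem.

The main new tool is a partition that works for all small sets simultaneously.

**Theorem 2.** Given G and an integer s ≥ 1, one can compute in deterministic polynomial time a partition of V into parts of size at most 2s with the following property. If F is the set of edges between different parts, then

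$$\deg_F(S)\le 800\,\lceil\log_2(2s+1)\rceil\;\delta_G(S)\qquad\text{for every }S\subseteq V\text{ with }|S|\le s .$$

Two complementary results address lower bounds and small budgets.

**Theorem 3.** Fix k ≥ 2 and an integer ρ ≥ 1. Suppose that r-move k-partitioning has a polynomial-time ρ-approximation. Then:

- **(i)** Uniform Sparsest Cut has a polynomial-time 8ρ⌈log₂(4ρ)⌉-approximation.
- **(ii)** If the Small Set Expansion Hypothesis [10] holds, then P = NP.

A recent preprint [11] proves that Uniform Sparsest Cut is NP-hard to approximate within every constant. Given that result, (i) makes every constant factor NP-hard for our problem too. None of our proofs depends on [11].

**Theorem 4.** For every k and ε > 0, r-move k-partitioning has a randomized (1+ε)-approximation running in time (2+2/ε)^r times a polynomial in the input size.

This removes the factor (k−1)^r r! from the scheme of [1]. For fixed ε, it runs in polynomial time when r = O(log n).

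### Idea of the main proof

We first find a labeling g of cost O(OPT) that makes at most 4r moves. It may be infeasible, but an optimal labeling differs from it on a set of at most 5r vertices. After the edges cut by g are deleted, this set has boundary at most OPT.

Theorem 2 then splits the remaining graph into pieces of size O(r). We replace the edges between pieces by vertex penalties for disagreeing with g, and we replace each piece by a Räcke tree. Each replacement loses O(log r). They act on disjoint sets of edges, so the two losses add rather than multiply. Finally, a dynamic program over all the trees enforces the budget exactly.

## 2. Two cited tools

**Fact A** (Dahlhaus et al. [12]). Without a move constraint, a labeling whose cut is at most twice the minimum can be found in deterministic polynomial time.

Let H be a weighted graph and T a weighted forest with V(H) ⊆ V(T). For S ⊆ V(H), define

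$$\tau_T(S)=\min\{\delta_T(S') : S'\subseteq V(T),\ S'\cap V(H)=S\}.$$

**Fact B** (Räcke [2]; see also [13, §§15.2–15.3]). For a connected weighted graph H on q vertices, one can compute in deterministic polynomial time a distribution on polynomially many weighted trees T with V(H) ⊆ V(T), such that for all S ⊆ V(H),

$$\delta_H(S)\le\tau_T(S)\ \text{ for every }T,\qquad \mathbb E_T\,\tau_T(S)\le O(\log(q+1))\,\delta_H(S).$$

## 3. Finding a small sparse set

In this section and the next, put δ = δ_G, Λ = ⌈log₂(2s+1)⌉ and α = 50Λ.

The following lemma is a vertex-weighted form of the known O(log s) bicriteria approximation for Small Set Expansion [8,9]. It uses a relaxation in the style of Bansal et al. [7] and standard region growing. We prove the exact form we need.

**Lemma 5.** Let μ : V → ℚ be nonnegative and not identically zero. In polynomial time one can find A ⊆ V with |A| ≤ 2s and μ(A) > 0 such that

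$$\frac{\delta(A)}{\mu(A)}\le\alpha\,\frac{\delta(S)}{\mu(S)}\qquad\text{for all }S\text{ with }|S|\le s,\ \mu(S)>0 .$$

**Proof.** Minimize $\sum_{uv\in E}c_{uv}d(u,v)$ over semimetrics d on V and vectors x ≥ 0, subject to

$$\sum_v\mu(v)x_v=1,\qquad |x_u-x_v|\le d(u,v)\quad(\forall u,v),$$

$$\sum_{u\in V}\max\{0,\;x_v-d(u,v)\}\le s\,x_v\quad(\forall v).\tag{1}$$

With auxiliary variables for the maxima, this is a linear program of polynomial size. Let (x,d) be an optimal solution and L its value.

For any S as in the statement, the vector x′ = 1_S/μ(S) and the semimetric d′(u,v) = |x′_u − x′_v| are feasible. Hence L ≤ δ(S)/μ(S).

Put $a(v)=\sum_{u:uv\in E}c_{uv}d(u,v)$, so that a(V) = 2L. We partition W = {v : x_v > 0} by repeatedly removing a ball from the remaining set R, which is initially W.

*Choosing a ball.* Let z ∈ R maximize a(z). For 0 ≤ θ ≤ x_z/2, define

$$A(\theta)=\{u\in R:d(z,u)\le\theta\},$$

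and let b(θ) be the weight of the edges between A(θ) and R∖A(θ). Every vertex of A(θ) contributes at least x_z/2 to constraint (1) for z. Thus |A(θ)| ≤ 2s.

We claim that some θ in this range satisfies

$$x_z\,b(\theta)\le4\Lambda\,a(A(\theta)).\tag{2}$$

If a(z) = 0, then every edge inside R has length zero, so b(0) = 0.

Otherwise put $\Phi(\theta)=a(z)+\int_0^\theta b$. An edge uw contributes to this integral only if it has an end in A(θ), and it contributes at most c_{uw}d(u,w). Hence Φ(θ) ≤ a(z) + a(A(θ)). This is at most 2a(A(θ)), and by the choice of z it is also at most (2s+1)a(z). Therefore

$$\int_0^{x_z/2}\frac{b(\theta)}{\Phi(\theta)}\,d\theta=\ln\frac{\Phi(x_z/2)}{a(z)}\le\Lambda .$$

So some θ has b(θ)/Φ(θ) ≤ 2Λ/x_z, which gives (2). There are at most 2s distinct balls to test. We remove one that satisfies (2) and continue.

*Summing over the balls.* Let A₁, A₂, … be the balls in order of removal. Let yᵢ be the x-value of the center of Aᵢ, and let bᵢ be the weight of the edges from Aᵢ to later balls. By (2),

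$$\sum_i y_ib_i\le 8\Lambda L .$$

Every u ∈ Aᵢ satisfies yᵢ/2 ≤ x_u ≤ 3yᵢ/2. In particular,

$$\sum_i y_i\,\mu(A_i)\ge 2/3.\tag{3}$$

Now consider the coefficient of c_{uw} in ∑ᵢ yᵢδ(Aᵢ). It is nonzero in only two cases.

- If u ∈ Aᵢ and w ∉ W, the coefficient is yᵢ ≤ 2x_u ≤ 2d(u,w).
- If u ∈ Aᵢ and w ∈ A_j with i < j, then y_j ≤ 2x_w ≤ 2x_u + 2d(u,w) ≤ 3yᵢ + 2d(u,w). So the coefficient yᵢ + y_j is at most 4yᵢ + 2d(u,w).

It follows that

$$\sum_i y_i\,\delta(A_i)\le4\sum_i y_ib_i+2L\le(32\Lambda+2)L.\tag{4}$$

By (3) and (4), some ball with μ(Aᵢ) > 0 has δ(Aᵢ)/μ(Aᵢ) ≤ (48Λ+3)L. This is at most αL because Λ ≥ 2. ∎

## 4. Proof of Theorem 2

Call an edge *crossing* if its ends lie in different parts of the current partition. To *carve* a set A means to remove its vertices from their parts and make A a new part.

If the crossing edges touching a small set weigh much more than its boundary, then carving that set reduces the total crossing weight. Similar improvement steps occur in constructions of oblivious routings [14]. We use Lemma 5 to find such sets. To obtain polynomial time for arbitrary weights, we treat one weight scale at a time.

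### The algorithm

Assume E ≠ ∅, since otherwise singletons suffice. Put M = n², so that |E| ≤ M/2. Let h be the largest integer with M^h ≤ max_e c_e.

Start with the partition into singletons, and with no edge *retired*. Run phases j = h, h−1, …, 0.

During phase j, an edge is *active* if it is crossing, is not retired, and has weight at least M^j. Let K always denote the current set of active edges. Repeat the following steps.

1. If K is empty, end the phase.
2. Apply Lemma 5 to the whole graph G with μ = deg_K, obtaining A.
3. If deg_K(A) ≤ 4δ(A), end the phase. Otherwise carve A.

At the end of the phase, put K_j = K and permanently retire these edges. Retired edges remain in G.

All parts have size at most 2s throughout.

### Running time

At the end of phase j, every crossing edge of weight at least M^j is retired. Hence at the start of phase j every active edge has weight less than M^{j+1}. For j = h this follows from the choice of h. So phase j starts with c(K) ≤ M^{j+2}/2.

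Consider a carving step. Edges with no end in A keep their status. Before the step, the active edges touching A weigh at least deg_K(A)/2. After it, they weigh at most δ(A). Thus c(K) decreases by at least

$$\tfrac12\deg_K(A)-\delta(A)>\tfrac14\deg_K(A)\ge \tfrac14M^j .$$

Each phase therefore has at most 2M² carving steps. The number of phases is at most the bit length of the largest weight, so the running time is polynomial. We have also shown that c(K_j) ≤ M^{j+2}/2.

### The guarantee

Fix S with |S| ≤ s, and put Q = 4αδ(S). For every j:

- deg_{K_j}(S) ≤ Q, by the stopping rule and Lemma 5;
- deg_{K_j}(S) ≤ 2c(K_j) ≤ M^{j+2};
- deg_{K_j}(S) is either zero or at least M^j.

After phase 0 every crossing edge is retired. Thus F ⊆ ⋃_j K_j, and

$$\deg_F(S)\le\sum_j\deg_{K_j}(S).$$

If Q < 1, all terms vanish. Otherwise let J be the largest integer with M^J ≤ Q. The terms with j > J vanish. The terms with j ∈ {J−1, J} are at most Q each. The remaining terms sum to at most $\sum_{j\le J-2}M^{j+2}\le2M^J\le2Q$. Hence

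$$\deg_F(S)\le4Q=800\Lambda\,\delta(S).\qquad∎$$

## 5. Proof of Theorem 1

Fix one of the three variants. Let f\* be an optimal labeling for it, and put OPT = cut_G(f\*). In every variant, |D(f\*,ℓ)| ≤ r.

### Step 1: a cheap labeling close to the optimum

**Lemma 6.** In polynomial time one can find a labeling g with cut_G(g) ≤ 8·OPT and |D(g,ℓ)| ≤ 4r.

**Proof.** We use the Lagrangian construction that [1] uses for k = 2. For B > 0, form G_B by adding weight B/r between each non-terminal v and the terminal t_{ℓ(v)}. Every labeling f satisfies

$$\operatorname{cut}_{G_B}(f)=\operatorname{cut}_G(f)+\frac Br\,|D(f,\ell)| .$$

Let g_B be the labeling that Fact A returns on G_B. If B ≥ OPT, then f\* costs at most 2B in G_B, so g_B costs at most 4B. Hence cut_G(g_B) ≤ 4B and |D(g_B,ℓ)| ≤ 4r.

Try B = 1/8, 1/4, 1/2, …, up to the first value that is at least c(E). Among the labelings with at most 4r moves, return the one that is cheapest in G.

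If OPT ≥ 1, one of the values B lies in [OPT, 2·OPT], and the claim follows. If OPT = 0, then B = 1/8 gives a cut of weight at most 1/2, which is zero by integrality. ∎

### Step 2: small pieces and their trees

Let G₀ be G with the edges cut by g deleted. Apply Theorem 2 to G₀ with s = 5r, obtaining F ⊆ E(G₀). For some β = O(log(r+1)),

$$\deg_F(S)\le\beta\,\delta_{G_0}(S)\qquad\text{whenever }|S|\le5r.\tag{5}$$

Let H = G₀ − F. Every component of H has at most 10r vertices. Apply Fact B to each component.

Represent each resulting distribution by a partition of [0,1) into intervals, and use one common uniform point to choose a tree for every component. This gives a distribution on polynomially many forests T with V ⊆ V(T).

Both δ_H and τ_T are additive over components. So for some γ = O(log(r+1)) and all S ⊆ V,

$$\delta_H(S)\le\tau_T(S)\ \text{ for every }T,\qquad\mathbb E_T\,\tau_T(S)\le\gamma\,\delta_H(S).\tag{6}$$

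### Step 3: an objective on each forest

For a map φ : V(T) → [k] whose restriction to V is a labeling f, define

$$\Psi_T(\varphi)=\operatorname{cut}_T(\varphi)+\deg_F(D(f,g)).$$

**Lemma 7.** For every such T and φ, we have cut_G(f) ≤ cut_G(g) + Ψ_T(φ).

**Proof.** The set E is the disjoint union of the edges cut by g, the set F, and E(H).

The first class has total weight cut_G(g).

The two ends of an F-edge have the same g-label. If f cuts such an edge, then at least one end lies in D(f,g). So the F-edges contribute at most deg_F(D(f,g)).

Finally, by (6),

$$\operatorname{cut}_H(f)=\tfrac12\sum_i\delta_H(f^{-1}(i))\le\tfrac12\sum_i\delta_T(\varphi^{-1}(i))=\operatorname{cut}_T(\varphi).\qquad∎$$

**Lemma 8.** For some forest T in the support, f\* has an extension φ\* to V(T) with Ψ_T(φ\*) ≤ (β+2γ)·OPT.

**Proof.** Put S = D(f\*,g). Then |S| ≤ |D(f\*,ℓ)| + |D(ℓ,g)| ≤ 5r.

Let uv be an edge of G₀ with u ∈ S and v ∉ S. Then

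$$f^*(u)\ne g(u)=g(v)=f^*(v),$$

so f\* cuts this edge. Hence δ_{G₀}(S) ≤ OPT, and (5) gives deg_F(S) ≤ β·OPT.

Let V₁,…,V_k be the label classes of f\*. By (6),

$$\mathbb E_T\sum_i\tau_T(V_i)\le\gamma\sum_i\delta_H(V_i)=2\gamma\operatorname{cut}_H(f^*)\le2\gamma\,\mathrm{OPT}.$$

Fix a forest T with ∑ᵢ τ_T(Vᵢ) ≤ 2γ·OPT. For each i, delete from T the edges of a cut attaining τ_T(Vᵢ).

Each remaining component meets at most one class Vᵢ. Give all its nodes that label, or label 1 if it contains no vertex of V. This defines an extension φ\* that cuts only deleted edges. Hence cut_T(φ\*) ≤ 2γ·OPT. ∎

### Step 4: exact minimization

For each forest T, we minimize Ψ_T over all φ whose restriction to V is feasible.

Join the trees of T by zero-weight edges, and root the resulting tree. For a node v, a label i and 0 ≤ j ≤ r, let P_v(i,j) be the least contribution to Ψ_T from the subtree of v, given that v has label i and exactly j vertices of V in the subtree differ from ℓ.

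Initialize the table using v alone:

- A vertex v ∈ V with label i has cost deg_F(v)·1[i ≠ g(v)] and count 1[i ≠ ℓ(v)]. A terminal may take only its own label.
- A node outside V has cost zero and count zero for every label.
- All other entries are +∞.

Then incorporate the children u of v one at a time:

$$P_v^{\rm new}(i,j)=\min_{i'\in[k],\ 0\le j'\le j}\Big\{P_v^{\rm old}(i,j-j')+P_u(i',j')+c_T(uv)\,\mathbf 1[i\ne i']\Big\}.$$

This takes O(|V(T)|k²r²) arithmetic operations. At the root, minimize over all labels, with j ≤ r for variant (a) and j = r for variant (b).

For variant (c), also record how many vertices of V receive each label, and impose the size bounds at the root. This multiplies the running time by n^{O(k)}.

Choose the forest with the least minimum, and output the restriction f of its minimizer. By construction f is feasible. By Lemmas 6, 7 and 8,

$$\operatorname{cut}_G(f)\le(8+\beta+2\gamma)\,\mathrm{OPT}=O(\log(r+1))\cdot\mathrm{OPT}.\qquad∎$$

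## 6. Proof of Theorem 3

### The common construction

Let H be a weighted graph on N vertices, let 1 ≤ q < N be an integer, and let λ > 0. Add an isolated terminal t₁, and a terminal t₂ joined to every vertex of H with weight λ. Give all vertices of H initial label 1, and put r = N − q.

If k > 2, add further isolated terminals. Their labels are never useful: relabeling all non-terminals that use them to 2 increases neither the cut nor the number of moves.

A solution is therefore described by its set X ⊆ V(H) of unmoved vertices. It is feasible exactly when |X| ≥ q, and its cost is δ_H(X) + λ|X|.

Suppose some set of exactly q vertices has boundary at most λq. Then OPT ≤ 2λq, and a ρ-approximation returns a set X with

$$q\le|X|\le2\rho q,\qquad\delta_H(X)\le2\rho\lambda q.\tag{7}$$

### Part (i)

Let Γ be a graph on ν vertices with positive integer weights. We may assume it is connected. Uniform Sparsest Cut asks to minimize

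$$\sigma(S)=\frac{\nu\,\delta_\Gamma(S)}{|S|(\nu-|S|)}$$

over nonempty proper subsets S. Let S\* attain the minimum σ\*, with a = |S\*| ≤ ν/2.

We use the known fact that Cartesian powers preserve sparsity [15], which Bonnet [16] also uses to transfer the hardness of [11].

Put m = ⌈log₂(4ρ)⌉, and let H be the m-th Cartesian power of Γ. Its N = ν^m vertices are the m-tuples of vertices of Γ. Each *line*, obtained by fixing all but one coordinate, carries a copy of Γ with the original weights. There are no other edges.

By trying polynomially many possibilities, we may assume that we know a and a power of two λ ∈ [mσ\*, 2mσ\*]. Put q = a^m ≤ N/(4ρ).

The set (S\*)^m has q vertices, and its boundary is

$$m\,a^{m-1}\delta_\Gamma(S^*)\le m\sigma^*q\le\lambda q .$$

So we obtain a set X satisfying (7). In particular, 0 < |X| ≤ N/2.

Any two tuples are connected by a sequence of single-coordinate changes. Hence some line meets X in a nonempty proper subset. Let σ_X be the least value of σ among all such intersections, which we find by enumeration.

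Write p_Z = |X∩Z|/ν for each line Z. Then

$$\delta_H(X)\ \ge\ \sigma_X\,\nu\sum_Zp_Z(1-p_Z)\ \ge\ \sigma_X\,|X|\Big(1-\frac{|X|}N\Big)\ \ge\ \frac{\sigma_X\,q}{2}.$$

The middle step is the Efron–Stein inequality $\sum_i\mathbb E\operatorname{Var}_i(1_X)\ge\operatorname{Var}(1_X)$ for the uniform product measure, multiplied by Nσ_X.

By (7), σ_X ≤ 4ρλ ≤ 8ρmσ\*. Since m is a constant, the reduction takes polynomial time.

### Part (ii)

The Small Set Expansion Hypothesis states that for every η > 0 there is ζ > 0 such that the following cases are NP-hard to distinguish. The input is a Δ-regular graph H on N vertices, and q = ζN.

- **Yes:** some set of q vertices has boundary at most ηΔq.
- **No:** every set of q vertices has boundary at least (1−η)Δq.

Take η = 1/(10ρ) and λ = ηΔ. We may assume q ≥ 2. In the Yes case, the algorithm returns a set satisfying (7). It suffices to show that no such set exists in the No case.

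If X satisfies (7), then δ_H(X) ≤ Δq/5. So the degrees in H[X] sum to at least Δ|X|/2. For a uniformly random q-subset S of X, the expected sum of degrees in H[S] is at least

$$\frac{\Delta|X|}2\cdot\frac{q(q-1)}{|X|(|X|-1)}\ \ge\ \frac{\Delta(q-1)}{4\rho}\ \ge\ \frac{\Delta q}{8\rho}\ >\ \eta\Delta q .$$

Some such S therefore has δ_H(S) < (1−η)Δq, which excludes the No case. ∎

## 7. Proof of Theorem 4

We use random contraction, in the spirit of [5]. Maintain a partition of V into groups, each with one label. Start with singletons labeled by ℓ.

Repeat the following step r times, stopping early if no edge is cut. Choose a currently cut edge with probability proportional to its weight. Merge the groups of its two ends, and give the merged group one of their two labels uniformly at random.

Return the cheapest feasible labeling seen, including ℓ itself.

For the analysis, fix an optimal labeling f\*. If f\* is constant on a group, call the group *wrong* when its current label differs from its f\*-label. Call a state *good* if f\* is constant on every group and every wrong group is contained in D(f\*,ℓ).

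In a good state only vertices of D(f\*,ℓ) have moved, so the current labeling is feasible. The initial state is good and has at most r wrong groups.

Suppose the state is good and its cut exceeds (1+ε)·OPT. With probability at least ε/(1+ε), the chosen edge is not cut by f\*. Its two groups then have the same f\*-label but different current labels, so at least one of them is wrong.

- If both are wrong, their union is a wrong group contained in D(f\*,ℓ).
- If exactly one is wrong, their union receives its f\*-label with probability 1/2.

Thus, with probability at least p = ε/(2+2ε), the next state is good and has one fewer wrong group.

A good state with no wrong group has labeling f\*. So a run sees a feasible labeling of cost at most (1+ε)·OPT with probability at least p^r. The best of ⌈2p^{−r}⌉ independent runs succeeds with probability at least 1 − e^{−2}. Since 1/p = 2 + 2/ε, the theorem follows. ∎
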